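\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\DeclarePairedDelimiterXPP\pk[1]{\mathbb{P}}\{\}{}{#1}
\DeclarePairedDelimiterXPP\E[1]{\mathbb{E}}\{\}{}{#1}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\proofof}[2]{\medskip\noindent\textsc{Proof of #1} \ref{#2}.\ }
\newcommand{\QED}{\hfill $\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\fdd}{\stackrel{fdd}{=}}
\newcommand{\EQD}{\stackrel{d}{=}}

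\begin{document}

\title[Stationarity criteria for max-stable processes]{A short proof of the stationarity criteria for max-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Hashorva \cite{H} characterised the stationarity of a max-stable process $\zeta_Z$ in three ways: by a {\it Dieker-Mikosch representation}, by the {\it tilt-shift formula}, and by a shift relation between the {\it tilted spectral processes}. We deduce this theorem from one identity, obtained by tilting $\max(a,b)-b=(a-b)_+$. Its derivative gives the tilted processes in terms of $\zeta_Z$, and its iteration gives $\zeta_Z$ in terms of the tilted processes. The proof needs no exponent measure, conditional limit theorem or inf-argmax formula, and the spectral process $Z$ may take the value $-\infty$.
\end{quote}

\section{Introduction}
Let $\TT=\R^d$ or $\TT=\Z^d$. By a {\it spectral process} we mean a random process $Z(t),t\in\TT$ with values in $[-\infty,\infty)$ such that $\E{e^{Z(t)}}=1$ for all $t$. De Haan's construction \cite{deHaan} assigns to it the max-stable process
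\begin{equation}\label{W}
\zeta_Z(t)=\max_{i\ge1}\bigl(P_i+Z_i(t)\bigr),\quad t\in\TT.
\end{equation}
Here the $P_i$'s form a Poisson point process (PPP) on $\R$ with intensity $e^{-p}dp$, marked by independent copies $Z_i$ of $Z$.

Write $\MM$ for the class of functionals
\begin{equation}\label{M}
M(f)=\max_{1\le j\le n}e^{f(t_j)-x_j},\quad n\ge0,\ t_j\in\TT,\ x_j\in\R,
\end{equation}
where the $t_j$'s need not be distinct and $M=0$ if $n=0$. We have $\zeta_Z(t_j)\le x_j$ for all $j\le n$ exactly when no point satisfies $P_i>-\ln M(Z_i)$. The number of such points is Poisson with mean $\E{M(Z)}\le\sum_j e^{-x_j}$, so the finite dimensional distributions (fidi's) of $\zeta_Z$ are given by
\begin{equation}\label{void}
-\ln\pk{\zeta_Z(t_j)\le x_j,\ 1\le j\le n}=\E{M(Z)}.
\end{equation}
The same calculation applies when the law of the marks is replaced by a $\sigma$-finite measure.

For $h\in\TT$, the {\it tilted spectral process} $\Theta_h=\Theta^Z_h$ is the process $Z-Z(h)$ under the probability measure $d\mathbb{P}_h=e^{Z(h)}d\mathbb{P}$. Thus $\Theta_h(h)=0$ almost surely (a.s.), and for non-negative measurable $\Gamma$
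\begin{equation}\label{tilt}
\E{\Gamma(\Theta_h)}=\E[\big]{e^{Z(h)}\,\Gamma(Z-Z(h))}.
\end{equation}
Throughout, a product containing the factor $e^{-\infty}$ is $0$, even if its other factor is undefined. This $\Theta_h$ has the same law as the process so named in \cite[Section 4]{H}; when $Z(h)>-\infty$ a.s.\ it is denoted there also by $\Xi_hZ$.

Put $L^hf(t)=f(t-h)$ and let $\fdd$ denote equality of fidi's. The central result of \cite{H} (Theorem 2.5 there, with its extension Theorem 4.3) gives three criteria for the stationarity of $\zeta_Z$: the relation $\Theta_{a+h}\fdd L^h\Theta_a$, the {\it tilt-shift formula}, and a representation by randomly shifted copies of $\Theta_0$. Special cases appeared in \cite{DM,DEH}, and the tilt-shift formula is a close relative of the time-change formula of \cite{BS}. The proofs known to us follow two routes.
\begin{itemize}
\item[A)] In \cite{H} the process $Z$ is split according to whether $Z(h)=-\infty$, and a new spectral process is assembled from the two parts. Then $\Theta_h$ is identified through a limit theorem for $\zeta_Z$ conditioned on a large value at $h$, which extends Balkema's uniqueness lemma \cite[Lemma 4.1]{HP}. For general $Z$ the converse rests on the inf-argmax representation.
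\item[B)] Later and shorter proofs use the exponent (or tail) measure, an infinite measure on the path space; see \cite[Lemma 5.1]{DH} for c\`adl\`ag paths and \cite[Section 2]{DHS} for sequences. They start from the fact that $\zeta_Z$ is stationary exactly when this measure is shift-invariant, cf.\ \cite{KSH}, and reach the tilt-shift formula by integrating out the radial variable. The converse is a separate argument, by inf-argmax in \cite{DH} and by reconstructing the measure from its restrictions in \cite{DHS}.
\end{itemize}
Related characterisations, in terms of zonoids and of homogeneous functionals, are given in \cite{MSS,HK,HN}.

In this note both directions come from the single identity \eqref{key}, whose proof is a one-line pathwise computation. It measures how much \eqref{void} increases when one more location is added. Recovering a distribution function (df) as the right derivative of an expected maximum is a known device, which we take from Falk and Stupfler \cite[Lemma 1.1]{FS}; their setting corresponds to $Z(h)=0$ a.s. What we add is to tilt the {\it increment} of the maximum instead of the maximum itself. The increment vanishes where $Z(h)=-\infty$, so no splitting is needed. Moreover, the increments add up to \eqref{void}, which gives the converse.

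The note is organised as follows. Section 2 states the identity and the representations of $\zeta_Z$ and $\Theta_h$, and Section 3 the stationarity theorem. Section 4 contains some comments. The proofs are collected in Section 5, and the Appendix settles a point of measurability. No result from the cited papers is used in the proofs.

\section{Tilted spectral processes}
Let $Z$ be any spectral process.

\begin{lem}\label{lemKey}
For all $M\in\MM$, $h\in\TT$ and $u>0$
\begin{equation}\label{key}
\E[\big]{\max\bigl(ue^{Z(h)},M(Z)\bigr)}-\E{M(Z)}=\int_0^u\pk{M(\Theta_h)\le s}\,ds.
\end{equation}
\end{lem}

The left-hand side of \eqref{key} depends only on the law of $\zeta_Z$, and the right-hand side only on that of $\Theta_h$. This leads to the following equivalence.

\begin{korr}\label{korr}
Two spectral processes $Y,Z$ satisfy $\zeta_Y\fdd\zeta_Z$ if and only if $\Theta^Y_h\fdd\Theta^Z_h$ for all $h\in\TT$.
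\end{korr}

Two of the three stationarity criteria need nothing more. To state the third, let $\mu$ be a $\sigma$-finite Borel measure on $\TT$ and put
$$S(f)=\int_\TT e^{f(s)}\mu(ds).$$
So that such integrals are random variables (rv's), it is understood whenever $\mu$ appears that either $Z$ is jointly measurable or $\mu$ is carried by a countable set. We call $\mu$ {\it admissible} if
\begin{equation}\label{adm}
\pk{S(Z)<\infty}=1\quad\text{and}\quad\pk{S(Z)=0,\ Z(t)>-\infty}=0,\quad\forall t\in\TT.
\end{equation}
When every $Z(t)$ is a.s.\ finite, \eqref{adm} says that $S(Z)$ is a.s.\ positive and finite; positivity is then automatic for $\mu\ne0$. Below, $(P_i,T_i),i\ge1$ are the points of a PPP on $\R\times\TT$ with intensity $e^{-p}dp\,\mu(dt)$.

Next, fix distinct $t_1,\ldots,t_n\in\TT$ and write $V(x)$, $x\in\R^n$ for the quantity in \eqref{void}. The associated generalised Pareto vector $W=(W_1,\ldots,W_n)$, see \cite{RT}, takes values in $[-\infty,\infty)^n$ and has df
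$$G(x)=\frac{V(\min(x,0))-V(x)}{V(0)},\quad x\in\R^n,$$
the minimum being taken componentwise. The next result contains \cite[Th.\ 2.2 and Th.\ 6.4]{H}.

\begin{theo}\label{ThRep}
i) Let $h=t_1$ and let $\EE$ be a unit exponential rv independent of $\Theta_h$. Given $W_1>0$, the vector $W$ has the law of $(\EE+\Theta_h(t_j))_{j\le n}$, and hence $(W_j-W_1)_{j\le n}$ has the law of $(\Theta_h(t_j))_{j\le n}$.\\
ii) Let $\mu$ be admissible and mark each point $(P_i,T_i)$ independently by a copy $F_i$ of $\Theta_{T_i}$. Then
\begin{equation}\label{DM}
\zeta_Z(t)\fdd\max_{i\ge1}\bigl(P_i+F_i(t)-\ln S(F_i)\bigr),\quad t\in\TT.
\end{equation}
\end{theo}

\section{Stationary max-stable processes}
Let $\FF$ be the set of functions $\TT\to[-\infty,\infty)$ that are not identically $-\infty$, equipped with the cylinder $\sigma$-field. Let $\Theta^{(i)},i\ge1$ be independent copies of $\Theta_0$, independent also of the points $(P_i,T_i)$. We can now state the main theorem.

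\begin{theo}\label{ThM}
For any spectral process $Z$ the following are equivalent:\\
a) $\zeta_Z$ is stationary, i.e., $L^h\zeta_Z\fdd\zeta_Z$ for all $h\in\TT$.\\
b) For every admissible $\mu$ we have $\zeta_Z\fdd\eta_\mu$, where
\begin{equation}\label{eta}
\eta_\mu(t)=\max_{i\ge1}\Bigl(P_i+\Theta^{(i)}(t-T_i)-\ln\int_\TT e^{\Theta^{(i)}(s-T_i)}\mu(ds)\Bigr),\quad t\in\TT.
\end{equation}
c) For every measurable $\Gamma:\FF\to[0,\infty]$ such that $\Gamma(f+c)=\Gamma(f)$ for $f\in\FF,c\in\R$
\begin{equation}\label{TSF}
\E[\big]{e^{Z(a+h)}\Gamma(Z)}=\E[\big]{e^{Z(a)}\Gamma(L^hZ)},\quad\forall a,h\in\TT.
\end{equation}
d) $\Theta_{a+h}\fdd L^h\Theta_a$ for all $a,h\in\TT$.
\end{theo}

\begin{remark}
i) If every $Z(t)$ is a.s.\ finite, this is \cite[Th.\ 2.5]{H}. For general $Z$ the equivalence of a), c) and d) is \cite[Th.\ 4.3]{H}, because the right-hand side of \eqref{TSF} always equals $\E{\Gamma(L^h\Theta_a)}$. That theorem does not list b); compare \cite[Cor.\ 6.6]{H}.\\
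ii) The equivalence of a), c) and d) requires neither joint measurability nor any regularity of the sample paths.
\end{remark}

\section{Discussions \& Further Results}
\subsection{The role of the increment}
Tilting the maximum itself gives only
$$\E{M(\Theta_h)}=\E{M(Z)\II\{Z(h)>-\infty\}}.$$
So $\Theta_h$ need not be a spectral process of $\zeta_Z$, and then the uniqueness lemmas of \cite{HP,FS} do not apply directly. The missing term is $\E{M(Z)\II\{Z(h)=-\infty\}}$. It occurs in both expectations on the left of \eqref{key} and cancels.

\begin{example}
Let $\TT=\Z$ and let $N$ be an integer-valued rv with $p_t=\pk{N=t}>0$ for all $t$. Define $Z$ by $e^{Z(t)}=\II\{N=t\}/p_t$. Then $\Theta_h(t)=-\infty$ for $t\ne h$, so $\Theta_h$ is not a spectral process. If $h\notin\{t_1,\ldots,t_n\}$, then $M(\Theta_h)=0$ and the increment \eqref{key} equals $u$. Adding up the increments gives $V(x)=\sum_je^{-x_j}$ for distinct $t_j$'s, so the $\zeta_Z(t)$'s are independent.
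\end{example}

The relation between maxima and stop-loss transforms is classical in option pricing, where \eqref{tilt} is a change of num\'eraire, see e.g.\ \cite{MS}. Partial derivatives of $V$ are also familiar from the conditional distributions of max-stable processes, see \cite{DEM,AFHZ}.

\subsection{Other index sets}
The proofs of Lemma \ref{lemKey} and Corollary \ref{korr} use no structure of $\TT$. Let $\phi$ be any map of an arbitrary set $\TT$ into itself. Taking $Y=Z\circ\phi$ in Corollary \ref{korr} we obtain
$$\zeta_Z\circ\phi\fdd\zeta_Z\quad\Longleftrightarrow\quad\Theta_{\phi(a)}\circ\phi\fdd\Theta_a,\quad\forall a\in\TT.$$
This covers the one-sided shifts of $[0,\infty)$ needed in \cite[Section 3]{H}. It also gives the criterion of \cite{HN} for branch-stationarity on a rooted tree in terms of local spectral tail fields.

\section{Proofs}

\proofof{Lemma}{lemKey} Since $M(f+c)=e^cM(f)$ for $c\in\R$, we have pathwise
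$$\max\bigl(ue^{Z(h)},M(Z)\bigr)-M(Z)=e^{Z(h)}\bigl(u-M(Z-Z(h))\bigr)_+,$$
both sides being $0$ where $Z(h)=-\infty$. By \eqref{tilt} the right-hand side has expectation $\E{(u-M(\Theta_h))_+}=\int_0^u\pk{M(\Theta_h)\le s}\,ds$. \QED

\proofof{Corollary}{korr} By \eqref{void}, $\zeta_Y\fdd\zeta_Z$ means that
\begin{equation}\label{same}
\E{M(Y)}=\E{M(Z)},\quad\forall M\in\MM.
\end{equation}
The members of $\MM$ with $n+1$ terms are exactly the functionals $\max(ue^{f(h)},M(f))$, where $u>0$, $h\in\TT$ and $M$ has $n$ terms.

If \eqref{same} holds, then the left-hand side of \eqref{key} is the same function of $u$ for $Y$ and for $Z$. Since df's are right-continuous, its right derivative at $u=1$ is
$$\pk{M(\Theta_h)\le1}=\pk{\Theta_h(t_j)\le x_j,\ 1\le j\le n}.$$
A law on $[-\infty,\infty)^n$ is determined by its df on $\R^n$, hence $\Theta^Y_h\fdd\Theta^Z_h$.

Conversely, if $\Theta^Y_h\fdd\Theta^Z_h$ for all $h$, then the right-hand side of \eqref{key} is the same for $Y$ and for $Z$. So \eqref{same} follows by induction on $n$, starting from $M=0$. \QED

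\proofof{Theorem}{ThRep} $i)$ Let $x\in\R^n$ with $x_1>0$, and put $x'=(0,x_2,\ldots,x_n)$ and $M(f)=\max_{2\le j\le n}e^{f(t_j)-x_j}$. Note that $\min(x,0)=\min(x',0)$. Using \eqref{key} with $u=1$ and with $u=e^{-x_1}$ we obtain
\begin{align*}
V(0)\,\pk{W_1>0,\ W\le x}&=V(0)\bigl(G(x)-G(x')\bigr)=V(x')-V(x)\\
&=\int_{e^{-x_1}}^1\pk{M(\Theta_h)\le s}\,ds=\pk{\EE+\Theta_h(t_j)\le x_j,\ 1\le j\le n}.
\end{align*}
The last step holds because $e^{-\EE}$ is uniform on $(0,1)$ and $\Theta_h(t_1)=0$. Letting all $x_j\to\infty$ gives $V(0)\pk{W_1>0}=1$, and the claim follows.

$ii)$ This is the Fubini argument of \cite{DM}, as used also in \cite{DEO,H}. If $Z$ is defined on $\Omega$, the marks are $F_i=Z(\cdot,\omega_i)-Z(T_i,\omega_i)$, where $(P_i,T_i,\omega_i)$ is a PPP on $\R\times\TT\times\Omega$ with intensity $e^{-p}dp\,\mu(dh)\,\mathbb{P}_h(d\omega)$. By \eqref{adm} we have $0<S(\Theta_h)<\infty$ a.s.\ for every $h$, and $M(Z)=0$ a.s.\ on $\{S(Z)=0\}$. Hence for $M\in\MM$, by Tonelli's theorem
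\begin{equation}\label{fub}
\int_\TT\E*{\frac{M(\Theta_h)}{S(\Theta_h)}}\mu(dh)=\E*{\II\{S(Z)>0\}\frac{M(Z)}{S(Z)}\int_\TT e^{Z(h)}\mu(dh)}=\E{M(Z)}.
\end{equation}
By \eqref{void}, the first expression is minus the logarithm of the df of the right-hand side of \eqref{DM}. \QED

\proofof{Theorem}{ThM} \underline{$a)$ is equivalent to $d)$}:\\
Fix $h$ and put $Y=L^hZ$. Then $\zeta_Y=L^h\zeta_Z$, and $\Theta^Y_{a+h}=L^h\Theta_a$ because $Y(a+h)=Z(a)$. Now apply Corollary \ref{korr}.

\smallskip\noindent
\underline{$c)$ is equivalent to $d)$}:\\
By \eqref{tilt} and the invariance of $\Gamma$, formula \eqref{TSF} reads
$$\E{\Gamma(\Theta_{a+h})}=\E{\Gamma(L^h\Theta_a)},$$
which follows from d). Conversely, both processes vanish at $a+h$, so d) is obtained by taking $\Gamma(f)=\II\{f(a+h)>-\infty,\ f-f(a+h)\in A\}$ for cylinder sets $A$.

\smallskip\noindent
\underline{$d)$ implies $b)$}:\\
By d) and Lemma \ref{lemA}, the pair $(M(\Theta_h),S(\Theta_h))$ keeps its law when $\Theta_h$ is replaced by $L^h\Theta_0$. In particular the logarithms in \eqref{eta} are a.s.\ finite. After this replacement, the first expression in \eqref{fub} is minus the logarithm of the df of $\eta_\mu$.

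\smallskip\noindent
\underline{$b)$ implies $a)$}:\\
Fix $h$ and let $\mu_h$ be the image of $\mu$ under $s\mapsto s+h$. Replacing $T_i$ by $T_i+h$ in \eqref{eta} shows that $L^h\eta_\mu\fdd\eta_{\mu_h}$. It therefore suffices to find $\mu$ such that both $\mu$ and $\mu_h$ are admissible. If every $Z(t)$ is a.s.\ finite, a Dirac measure will do.

In general, choose a countable $D\subset\TT$ maximising $\pk{\sup_{s\in D}Z(s)>-\infty}$; the union of a maximising sequence is such a set. By maximality, each $Z(t)$ is a.s.\ equal to $-\infty$ on the event $\{\sup_{s\in D}Z(s)=-\infty\}$. Hence any discrete probability measure charging all points of $D$ is admissible, since also $\E{S(Z)}=1$. Take such a $\mu$ charging all points of $D\cup(D-h)$. \QED

\section{Appendix}
If $\mu$ is carried by a countable set, in particular if $\TT=\Z^d$, then $S$ is measurable for the cylinder $\sigma$-field. The conclusion of the following standard lemma is then immediate, without joint measurability. For other $\mu$ it needs a proof.

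\begin{lem}\label{lemA}
Let $X\fdd X'$ be jointly measurable processes with values in $[-\infty,\infty)$ and let $\mu$ be $\sigma$-finite. Then $(M(X),S(X))\EQD(M(X'),S(X'))$ for all $M\in\MM$.
\end{lem}

\proofof{Lemma}{lemA} Take Borel sets $K_m\uparrow\TT$ with $\mu(K_m)<\infty$ and put
$$A_m=\min(M(X),m),\quad B_m=\int_{K_m}\min(e^{X(s)},m)\,\mu(ds).$$
For integers $k,l\ge0$ Fubini's theorem gives
$$\E{A_m^kB_m^l}=\int_{K_m^l}\E[\Big]{A_m^k\prod_{r=1}^l\min(e^{X(s_r)},m)}\,\mu(ds_1)\cdots\mu(ds_l),$$
which depends only on the fidi's of $X$. The vector $(A_m,B_m)$ is bounded, so these moments determine its law. As $m\to\infty$ it converges pointwise to $(M(X),S(X))$ in $[0,\infty]^2$, and the claim follows. \QED

\end{document}
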